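\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcounter{abschnitt}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[abschnitt]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{abschnitt}

\newcommand{\heading}[1]{\par\vspace{1cm}\refstepcounter{abschnitt}%
\centerline{\large\bf \arabic{abschnitt}. #1}\nopagebreak\vspace{0.6cm}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eop}{\hfill $\blacksquare$\par\vspace{0.3cm}}

\begin{document}

\sloppy

\begin{center}
{\Large\bf Minkowski Valuations and Bodies of Revolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.}
A short proof is given of the theorem of Schuster and Wannerer which expresses every continuous,
translation invariant, $\SO(n)$ equivariant Minkowski valuation through convolutions of area measures.
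Its main step is a geometric induction on the degree, which reduces the problem to Minkowski linear
functionals in the plane. Neither smooth nor generalized valuations are needed.
\end{quote}

\heading{Introduction}

Let $\mathcal{K}^n$ be the set of convex bodies (non-empty compact convex sets) in $\mathbb{R}^n$, with the
Hausdorff metric. A \emph{valuation} is a map $\varphi$ from $\mathcal{K}^n$ to an Abelian semigroup such that
\[\varphi(K \cup L) + \varphi(K \cap L) = \varphi(K) + \varphi(L)\]
for all $K, L \in \mathcal{K}^n$ with convex union. The model for most classification results on
real valued valuations is the following theorem of Hadwiger.

\begin{satz}[\cite{hadwiger}] \label{hadw}
Every continuous, real valued valuation on $\mathcal{K}^n$ which is invariant under proper rigid motions
is a linear combination of the intrinsic volumes $V_0, \ldots, V_n$.
\end{satz}

If the semigroup is $\mathcal{K}^n$ with Minkowski addition, one speaks, following Ludwig
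\textbf{\cite{ludwig}}, of \emph{Minkowski valuations}. The search for a counterpart of Theorem~\ref{hadw} for
these maps began with Schneider \textbf{\cite{schneider74}}. Representations by spherical convolutions were found by
Kiderlen \textbf{\cite{kiderlen}} in degree $1$ and by Schuster \textbf{\cite{schuster}} in degree $n-1$, and the
general case was settled by Schuster and Wannerer \textbf{\cite{SW}}.

To state their theorem, let $n \geq 3$, fix a pole $e \in \Sph$, and call an object \emph{zonal} if it is invariant
under the stabilizer $\SO(n-1)$ of $e$. We write $h_K$ for the support function and $S_i(K,\cdot)$ for the area measures of
$K \in \mathcal{K}^n$. The signed Borel measures and the continuous functions on $\Sph$ which are orthogonal to all linear
functions form the spaces $\mathcal{M}_{\mathrm{o}}(\Sph)$ and $C_{\mathrm{o}}(\Sph)$.

\begin{satz}[\cite{SW}] \label{main1}
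Let $\Phi: \mathcal{K}^n \rightarrow \mathcal{K}^n$ be a continuous, translation invariant, and $\SO(n)$ equivariant
Minkowski valuation. Then there are unique constants $c_0, c_n \geq 0$, unique zonal measures
$\mu_1, \ldots, \mu_{n-2} \in \mathcal{M}_{\mathrm{o}}(\Sph)$, and a unique zonal function
$f_{n-1} \in C_{\mathrm{o}}(\Sph)$ such that, for all $K \in \mathcal{K}^n$,
\begin{equation} \label{mainform}
h_{\Phi K} = c_0 + \sum_{i=1}^{n-2} S_i(K,\cdot) \ast \mu_i + S_{n-1}(K,\cdot) \ast f_{n-1} + c_n V_n(K).
\end{equation}
\end{satz}

This is an identity of measures, functions being regarded as densities with respect to spherical Lebesgue measure.
The purpose of this article is to give a short proof of Theorem~\ref{main1}. The proof also shows that each $\mu_i$ has a
density which is continuous away from $\pm e$. Absolute continuity was first obtained by Dorrek \textbf{\cite{dorrek}} for
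homogeneous $\Phi$, and the general statement follows from work of Knoerr \textbf{\cite{knoerr}}. For recent progress on the
question of which $\mu_i$ occur, see \textbf{\cite{BO}}.

\vspace{0.2cm}

Theorem~\ref{main1} is in essence a statement about the zonal real valued valuation $K \mapsto h_{\Phi K}(e)$, and two
routes to it are known. The original one \textbf{\cite{SW}} passes through a classification of generalized spherical valuations.
It uses the decomposition of the space of valuations into $\SO(n)$ irreducible subspaces, the hard Lefschetz theorem, the Alesker
product, and an elliptic estimate. Knoerr's description of all zonal valuations \textbf{\cite{knoerr}} builds on the results
about smooth valuations obtained there.

The second route, due to Brauner, Hofst\"atter, and Ortega-Moreno \textbf{\cite{BHO}}, avoids deep representation theory
and is the closest to ours. These authors prove a zonal version of the Klain--Schneider theorem and deduce that a zonal valuation
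of degree $i$ is determined by its restriction to one $(i+1)$-dimensional subspace containing $e$. They compute such restrictions
by means of mixed spherical projections, and they solve the resulting extension problem for smooth kernels. This classifies the smooth
zonal valuations. The continuous ones are then reached by approximation, with the help of estimates for their values on cones.

\vspace{0.2cm}

We replace the restriction to a subspace by different data, for which no extension problem arises. Let $D$ be the unit ball of
$e^{\bot}$, and let $\Val_i$ be the space of continuous, translation invariant, real valued valuations on $\mathcal{K}^n$ which are
homogeneous of degree $i$. Like the volume, each $\varphi \in \Val_i$ has a polarization $\varphi(K_1,\ldots,K_i)$. We write $K[j]$ for
$j$ copies of $K$.

\begin{satz} \label{main2}
Let $1 \leq i \leq n-2$ and let $\varphi \in \Val_i$ be zonal. If $\varphi(R,D[i-1]) = 0$ for every convex body of revolution $R$
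with axis $\mathbb{R}e$, then $\varphi = 0$.
\end{satz}

The functional $R \mapsto \varphi(R,D[i-1])$ is a Minkowski linear function of the planar profile of $R$. It is therefore the integral
of a continuous function against the length measure of the profile. Thus the kernel of $\varphi$ is obtained directly, without any
smoothness assumption, and one integration by parts brings it into the form required in (\ref{mainform}).

Theorem~\ref{main2} could be read off from the classification in \textbf{\cite{BHO}}. What is new here is its direct proof, which takes about
a page, and the derivation of the classification from it. From valuation theory we use only the classical
Theorems~\ref{mcm1}--\ref{ks} below, none of which involves a rotation group.

Several ideas are borrowed. A reduction to degree one, with the ball in place of $D$ and by way of the hard Lefschetz theorem,
occurs in \textbf{\cite{SW}} and in an argument which Knoerr \textbf{\cite{knoerr}} attributes to Wannerer.
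Rotation means were applied to Minkowski linear functionals by Hadwiger \textbf{\cite{hadwiger}}, and the passage from prisms to
zonoids is taken from Klain \textbf{\cite{klain}}. The representation in Corollary~\ref{disk} and the integral transform which accompanies it
are from \textbf{\cite{BHO}}. A variant of the transform and the use of cones as test bodies appear already in \textbf{\cite{knoerr}}.
Both of these papers draw on work of Colesanti, Ludwig, and Mussnig on convex functions (see, e.g., \textbf{\cite{CLM}}).

\heading{Preliminaries}

Here we fix notation for area measures, convolutions, and bodies of revolution, and we state the results on valuations that will be used.
Our general reference is \textbf{\cite{schneiderbook}}.

Let $B$ be the unit ball of $\mathbb{R}^n$, let $\kappa_d$ be the volume of the $d$-dimensional unit ball, and let $K|E$ be the orthogonal projection
of $K$ onto a subspace $E$. For a function $f$ on $[-1,1]$ or $(-1,1)$, we put $\breve{f}(u) = f(u \cdot e)$.
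A map $\chi$ on convex bodies is \emph{Minkowski linear} if $\chi(aK + bL) = a\chi(K) + b\chi(L)$ for $a, b \geq 0$.

The \emph{mixed area measure} $S(K_1,\ldots,K_{n-1},\cdot)$ is symmetric and Minkowski linear in the bodies $K_j$, and it equals the surface area
measure $S_{n-1}(K,\cdot)$ when all of them are $K$. It is weakly continuous and translation invariant in each body, it commutes with simultaneous
rotations, and it annihilates linear functions. For fixed $L$, the map $K \mapsto S(K[i],L[n-1-i],\cdot)$ is a valuation. The choice $L = B$ gives $S_i(K,\cdot)$.

For $u \in \Sph$, let $\eta_u \in \SO(n)$ be any rotation with $\eta_u e = u$. The \emph{convolution} of a signed measure $\sigma$ with a zonal
signed measure $\mu$ is defined by
\begin{equation} \label{conv}
\int_{\Sph} h\,d(\sigma \ast \mu) = \int_{\Sph}\int_{\Sph} h(\eta_u v)\,d\mu(v)\,d\sigma(u), \qquad h \in C(\Sph).
\end{equation}
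If $\mu$ has a density $\breve{f} \in L^1(\Sph)$, then Fubini's theorem shows that $\sigma \ast \mu$ has a density as well, and that
\begin{equation} \label{convf}
(\sigma \ast \breve{f})(u) = \int_{\Sph} f(u \cdot v)\,d\sigma(v), \qquad
\|\sigma \ast \breve{f}\|_{L^1} \leq |\sigma|(\Sph)\,\|\breve{f}\|_{L^1}.
\end{equation}

We write $\Val(\mathbb{R}^d)$ for the space of continuous, translation invariant, real valued valuations on $\mathcal{K}^d$, and $\Val_i(\mathbb{R}^d)$
for the subspace of those of degree $i$. The next three theorems can be found in \textbf{\cite[\textnormal{Sections 6.3 and 6.4}]{schneiderbook}}.

\begin{theorem}[Hadwiger \cite{hadwiger}, McMullen \cite{mcmullen77}] \label{mcm1}
We have $\Val(\mathbb{R}^d) = \bigoplus_{i=0}^d \Val_i(\mathbb{R}^d)$, where $\Val_0(\mathbb{R}^d)$ consists of the constants and
$\Val_d(\mathbb{R}^d)$ of the multiples of the volume. If $i \geq 1$ and $\varphi \in \Val_i(\mathbb{R}^d)$, then there is a symmetric function
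$\varphi(K_1,\ldots,K_i)$, Minkowski linear in each argument, such that $\varphi(K[i]) = \varphi(K)$.
\end{theorem}

By the polarization formula, $\varphi(K_1,\ldots,K_i)$ is a linear combination of the values of $\varphi$ on sums of the $K_j$. It is therefore
unique, continuous, and translation invariant in each argument. If $\varphi$ is zonal, it is invariant under the simultaneous action of $\SO(n-1)$.

\begin{theorem}[McMullen \cite{mcmullen80}] \label{mcm2}
If $d \geq 2$ and $\varphi \in \Val_{d-1}(\mathbb{R}^d)$, then there is a $\gamma \in C(\mathbb{S}^{d-1})$ such that
$\varphi(K) = \int \gamma\,dS_{d-1}(K,\cdot)$ for all $K \in \mathcal{K}^d$.
\end{theorem}

\begin{theorem}[Klain \cite{klain}, Schneider \cite{schneider96}] \label{ks}
If $d \geq 2$ and $\varphi \in \Val(\mathbb{R}^d)$ vanishes on all bodies of dimension less than $d$, then there are $c \in \mathbb{R}$ and an odd
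$\gamma \in C(\mathbb{S}^{d-1})$ such that $\varphi(K) = cV_d(K) + \int \gamma\,dS_{d-1}(K,\cdot)$ for all $K \in \mathcal{K}^d$.
\end{theorem}

By a \emph{body of revolution} we mean a zonal convex body. Since $n \geq 3$, these are the sets
\[R = \{y + ze: y \in e^{\bot},\ (|y|,z) \in P\},\]
where the \emph{profile} $P \in \mathcal{K}^2$ is symmetric with respect to the second coordinate axis. Note that
\begin{equation} \label{profile}
h_R(y + ze) = h_P(|y|,z), \qquad y \in e^{\bot},\ z \in \mathbb{R}.
\end{equation}
We call $R$ \emph{regular} if $P$ is of class $C^2_+$. Regular bodies are dense among all bodies of revolution. For regular $R$ and
$\theta \in [0,\pi]$, let $r(\theta)$ be the first coordinate of the boundary point of $P$ with outer normal $(\sin\theta,\cos\theta)$, and let
$\varrho(\theta)$ be the radius of curvature at this point. Then
\begin{equation} \label{rprime}
r'(\theta) = \varrho(\theta)\cos\theta, \qquad r(0) = r(\pi) = 0.
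\end{equation}

The \emph{rotation mean} of $K \in \mathcal{K}^n$ is the body of revolution $\overline{K}$ with support function
$\int_{\SO(n-1)} h_{\vartheta K}\,d\vartheta$, where $d\vartheta$ is the Haar probability measure. Riemann sums for this integral exhibit $\overline{K}$ as
a limit of Minkowski convex combinations of the bodies $\vartheta K$. Hence, every continuous, zonal, and Minkowski linear
$\chi: \mathcal{K}^n \rightarrow \mathbb{R}$ satisfies
\begin{equation} \label{mean}
\chi(K) = \chi(\overline{K}).
\end{equation}

\heading{Auxiliary Results about Segments and Disks}

This section contains three elementary computations. The first one, needed for Theorem~\ref{main2}, is the familiar description of how a valuation
changes when a segment is added.

\begin{lem} \label{segment}
Let $\varphi \in \Val(\mathbb{R}^n)$, $v \in \Sph$, and $I = [0,v]$. Define $\varphi_v \in \Val(v^{\bot})$ by
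$\varphi_v(L) = \varphi(L + I) - \varphi(L)$. Then, for $K \in \mathcal{K}^n$ and $s \geq 0$,
\[\varphi(K + sI) = \varphi(K) + s\,\varphi_v(K|v^{\bot}).\]
\end{lem}
{\it Proof.} Put $L = K|v^{\bot}$ and $p(s) = \varphi(K + sI)$. By Theorem~\ref{mcm1}, $p$ is a polynomial. For large $s$, the body
$M = K + sI - \frac{s}{2}v$ meets $v^{\bot}$ in $L$. Let $M^{\pm} = \{x \in M: \pm x \cdot v \geq 0\}$. The hyperplanes $v^{\bot}$ and $v^{\bot} + v$
cut $M + I$ into $M^-$, $L + I$, and $M^+ + v$, so that
\begin{align*}
p(s+1) &= \varphi(M^-) + \varphi(L + I) + \varphi(M^+) - 2\varphi(L), \\
p(s) &= \varphi(M^-) + \varphi(M^+) - \varphi(L).
\end{align*}
Thus $p(s+1) - p(s) = \varphi_v(L)$ for all large $s$, and $p$ is affine with this slope. \eop

Next we evaluate mixed area measures of bodies of revolution. More general formulas of this kind are given in \textbf{\cite{BHO2}}.

\begin{lem} \label{revol}
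Let $R$ be a regular body of revolution, $0 \leq k \leq n-2$, and $f \in C[-1,1]$. Then
\[\int_{\Sph} \breve{f}\,dS(R,D[n-2-k],B[k],\cdot)
= \kappa_{n-1}\int_0^{\pi} f(\cos\theta)\left(\varrho\sin^k\theta + kr\sin^{k-1}\theta\right)d\theta,\]
where the second summand is absent for $k = 0$.
\end{lem}
{\it Proof.} Let $a, b, c > 0$. The boundary of $aR + bB + cD$ consists of two disks of radius $c$ with normals $\pm e$ and of a hypersurface of
revolution. The meridian of the latter has distance $ar + b\sin\theta + c$ from the axis and length element $(a\varrho + b)\,d\theta$.
The integral of $\breve{f}$ with respect to $S_{n-1}(aR + bB + cD,\cdot)$ is therefore
\[\kappa_{n-1}c^{n-1}(f(1) + f(-1))
+ (n-1)\kappa_{n-1}\int_0^{\pi} f(\cos\theta)(ar + b\sin\theta + c)^{n-2}(a\varrho + b)\,d\theta.\]
Now take the coefficient of $ab^kc^{n-2-k}$ and divide by $\frac{(n-1)!}{k!(n-2-k)!}$. \eop

The last lemma exchanges $m$ copies of $D$ for copies of $B$. For $1 \leq m \leq n-2$, $g \in C[-1,1]$, and $|t| < 1$, define
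\begin{equation} \label{defU}
G(t) = (1-t^2)^{m/2}\int_0^t \frac{g(s)\,ds}{(1-s^2)^{m/2+1}}, \qquad
(\mathrm{U}_mg)(t) = \frac{g(t) - mtG(t)}{(1-t^2)^{m/2}}.
\end{equation}
Let $X$ be the set of all $g \in C[-1,1]$ which agree with a multiple of $t$ near $1$ and with a possibly different multiple of $t$ near $-1$.
It is dense in $C[-1,1]$.

\begin{lem} \label{transform}
Let $1 \leq m \leq n-2$, $g \in C[-1,1]$, and $f = \mathrm{U}_mg$.
\begin{enumerate}
\item[(a)] We have $\|\breve{f}\|_{L^1} \leq C\|g\|_{\infty}$, where $C$ depends only on $n$.
\item[(b)] If $g \in X$, then $f$ extends continuously to $[-1,1]$ and, for every body of revolution $R$,
\[\int_{\Sph} \breve{g}\,dS(R,D[n-2],\cdot) = \int_{\Sph} \breve{f}\,dS(R,D[n-2-m],B[m],\cdot).\]
\end{enumerate}
\end{lem}
{\it Proof.} (a) Since
\[\frac{d}{ds}\,\frac{s}{(1-s^2)^{m/2}} = \frac{1 + (m-1)s^2}{(1-s^2)^{m/2+1}} \geq \frac{1}{(1-s^2)^{m/2+1}},\]
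we have $|G| \leq \|g\|_{\infty}$, and hence $|f(\cos\theta)|\sin^m\theta \leq (m+1)\|g\|_{\infty}$. This proves (a), because $m \leq n-2$ and
$\|\breve{f}\|_{L^1} = (n-1)\kappa_{n-1}\int_0^{\pi}|f(\cos\theta)|\sin^{n-2}\theta\,d\theta$.

(b) On an interval on which $g(t) = ct$, we have $G(t) = \frac{c}{m} + b(1-t^2)^{m/2}$ for some constant $b$, and so $f(t) = -mbt$.
Thus $f$ extends continuously. By continuity in $R$, we may assume that $R$ is regular. From (\ref{defU}) we get
\[mtG(t) = g(t) - (1-t^2)^{m/2}f(t), \qquad G'(t) = (1-t^2)^{m/2-1}f(t).\]
Together with (\ref{rprime}), this yields
\[m\,\frac{d}{d\theta}\big(r(\theta)\,G(\cos\theta)\big)
= g(\cos\theta)\,\varrho - f(\cos\theta)\left(\varrho\sin^m\theta + mr\sin^{m-1}\theta\right).\]
The integral of the left hand side over $(0,\pi)$ is zero, since $G$ is bounded and $r(0) = r(\pi) = 0$. It remains to apply Lemma~\ref{revol} with
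$k = 0$ and $k = m$. \eop

\heading{Proof of the Main Results}

We first prove Theorem~\ref{main2}, then deduce an integral representation of zonal valuations, and finally obtain Theorem~\ref{main1}.

\vspace{0.3cm}

\noindent {\it Proof of Theorem~\ref{main2}.} We use induction on $i$, for all dimensions $n \geq i+2$ at once. If $i = 1$, then $\varphi$ is
Minkowski linear, and $\varphi(K) = \varphi(\overline{K}) = 0$ by (\ref{mean}). Let $i \geq 2$.

\vspace{0.2cm}

\emph{Step 1: Adding a segment orthogonal to $e$ does not change $\varphi$.} Let $v \in e^{\bot}$ be a unit vector and $I = [0,v]$.
Comparing the coefficients of $s$ in Lemma~\ref{segment} gives
\begin{equation} \label{phiv}
\varphi_v(K|v^{\bot}) = i\,\varphi(K[i-1],I), \qquad K \in \mathcal{K}^n.
\end{equation}
So $\varphi_v$ has degree $i-1$. It is a zonal valuation on the space $v^{\bot}$, which contains $e$ and has dimension $n - 1 \geq (i-1) + 2$.

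Let $R$ be a body of revolution in $\mathbb{R}^n$. The functional $K \mapsto \varphi(R,D[i-2],K)$ is continuous, zonal, and Minkowski linear, and
$\overline{I} = cD$ for some $c > 0$. By polarizing (\ref{phiv}) and using (\ref{mean}), we obtain
\[\varphi_v\big(R|v^{\bot},(D|v^{\bot})[i-2]\big) = i\,\varphi(R,D[i-2],I) = ic\,\varphi(R,D[i-1]) = 0.\]
Here $D|v^{\bot}$ is the unit ball of $v^{\bot} \cap e^{\bot}$, and $R|v^{\bot}$ is the body of revolution in $v^{\bot}$ with the same profile as $R$.
As the profile is arbitrary, the induction hypothesis gives $\varphi_v = 0$. By Lemma~\ref{segment}, $\varphi(K + sI) = \varphi(K)$ for all $K$ and
$s \geq 0$.

The unit ball $D_0$ of any subspace of $e^{\bot}$ is a limit of sums of segments orthogonal to $e$. Consequently,
\begin{equation} \label{absorb}
\varphi(K + D_0) = \varphi(K), \qquad K \in \mathcal{K}^n.
\end{equation}

\emph{Step 2: A test on cones.} Assume that $\varphi \neq 0$, and let $E \subseteq \mathbb{R}^n$ be a subspace of minimal dimension $d$ on whose
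convex bodies $\varphi$ does not vanish identically. Then $d \geq i \geq 2$ by Theorem~\ref{mcm1}, and $\varphi$ vanishes on all bodies of dimension less
than $d$. Choose a $(d-1)$-dimensional subspace $E_0$ of $E \cap e^{\bot}$ and a unit vector $w \in E$ orthogonal to $E_0$. Let $D_0$ be the unit ball of
$E_0$ and, for $a > 0$, let
\[C_a = \mathrm{conv}(D_0 \cup \{aw\}).\]
The hyperplane $E_0 + aw$ of $E$ cuts the cone $2C_a$ into the frustum $C_a + D_0$ and the cone $C_a + aw$. Their intersection has dimension $d-1$.
Hence, by (\ref{absorb}),
\[2^i\varphi(C_a) = \varphi(2C_a) = \varphi(C_a + D_0) + \varphi(C_a) = 2\varphi(C_a).\]
Since $i \geq 2$, we conclude that $\varphi(C_a) = 0$ for every $a > 0$.

In particular, $\varphi$ is not a non-zero multiple of the volume on $E$. Theorem~\ref{ks} and homogeneity therefore show that $d = i+1$ and that
\[\varphi(K) = \int_{\Sph \cap E} \gamma\,dS^E_{d-1}(K,\cdot), \qquad K \subseteq E,\]
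where $\gamma$ is odd and continuous and $S^E_{d-1}$ is the surface area measure in $E$. The group $\SO(E_0)$, acting trivially on $E_0^{\bot}$,
fixes $e$ and $w$. It thus preserves $\varphi$ and $E$, and we may replace $\gamma$ by its average over this group. Since $\dim E_0 = i \geq 2$, we then have
$\gamma(u) = q(u \cdot w)$ for an odd $q \in C[-1,1]$. After subtracting a linear function, we may also assume that $q(\pm 1) = 0$.

The base of $C_a$ has outer normal $-w$, and the normals $u$ of its lateral surface satisfy $u \cdot w = (1+a^2)^{-1/2}$. So $\varphi(C_a) = 0$ means
that $q((1+a^2)^{-1/2}) = 0$. Hence $q$ vanishes on $(0,1)$ and, being odd, on $[-1,1]$. This contradicts the choice of $E$. \eop

For $1 \leq i \leq n-2$ and $g \in C[-1,1]$, define a zonal valuation $\psi_{i,g} \in \Val_i$ by
\[\psi_{i,g}(K) = \int_{\Sph} \breve{g}\,dS(K[i],D[n-1-i],\cdot).\]
Polarization gives
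\begin{equation} \label{psipol}
\psi_{i,g}(R,D[i-1]) = \int_{\Sph} \breve{g}\,dS(R,D[n-2],\cdot).
\end{equation}
The following two facts were first proved in \textbf{\cite{BHO}}. Both are now quick consequences of Theorem~\ref{main2}.

\begin{koro} \label{disk}
Let $1 \leq i \leq n-2$.
\begin{enumerate}
\item[(a)] Every zonal $\varphi \in \Val_i$ is equal to $\psi_{i,g}$ for some $g \in C[-1,1]$.
\item[(b)] If $g \in X$ and $f = \mathrm{U}_{n-1-i}\,g$, then $\psi_{i,g}(K) = \int_{\Sph} \breve{f}\,dS_i(K,\cdot)$ for all $K \in \mathcal{K}^n$.
\end{enumerate}
\end{koro}
{\it Proof.} (a) For $Q \in \mathcal{K}^2$, let $Q^*$ be its mirror image in the second coordinate axis, and let $R_Q$ be the body of revolution with
profile $\frac{1}{2}(Q + Q^*)$. By (\ref{profile}), the functional
\[Q \mapsto \varphi(R_Q,D[i-1])\]
is continuous, translation invariant, and Minkowski linear. It belongs to $\Val_1(\mathbb{R}^2)$, because $(Q \cup Q') + (Q \cap Q') = Q + Q'$
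whenever $Q \cup Q'$ is convex. By Theorem~\ref{mcm2} with $d = 2$, it equals $\int \gamma\,dS_1(Q,\cdot)$ for some $\gamma \in C(\mathbb{S}^1)$.
Define $g \in C[-1,1]$ by
\[\kappa_{n-1}\,g(\cos\theta) = \gamma(\sin\theta,\cos\theta) + \gamma(-\sin\theta,\cos\theta), \qquad \theta \in [0,\pi].\]
Let $R$ be a regular body of revolution and take for $Q$ its profile, so that $R_Q = R$. By Lemma~\ref{revol} with $k = 0$ and by (\ref{psipol}),
\[\varphi(R,D[i-1]) = \kappa_{n-1}\int_0^{\pi} g(\cos\theta)\,\varrho(\theta)\,d\theta = \psi_{i,g}(R,D[i-1]).\]
By continuity, the outer terms agree for all bodies of revolution. Now apply Theorem~\ref{main2} to $\varphi - \psi_{i,g}$.

(b) Since $f$ is continuous on $[-1,1]$, both sides are zonal valuations in $\Val_i$. By (\ref{psipol}) and Lemma~\ref{transform} (b) with
$m = n-1-i$, their difference satisfies the hypothesis of Theorem~\ref{main2}. \eop

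\noindent {\it Proof of Theorem~\ref{main1}.} The valuation $\varphi(K) = h_{\Phi K}(e)$ belongs to $\Val(\mathbb{R}^n)$. Since $\Phi$ is equivariant,
$\varphi$ is zonal and $h_{\Phi K}(u) = \varphi(\eta_u^{-1}K)$. The homogeneous components $\varphi_i$ of $\varphi$ are unique and hence also zonal.
By Theorem~\ref{mcm1},
\[h_{\Phi K}(u) = c_0 + \sum_{i=1}^{n-1}\varphi_i(\eta_u^{-1}K) + c_nV_n(K), \qquad u \in \Sph,\]
with $c_0, c_n \in \mathbb{R}$. For $\lambda \geq 0$, the body $\Phi(\lambda B)$ is $\SO(n)$ invariant and so contains the origin. Thus the polynomial
$\varphi(\lambda B) = c_0 + \cdots + c_n\kappa_n\lambda^n$ is non-negative for $\lambda \geq 0$, which gives $c_0, c_n \geq 0$.

By Theorem~\ref{mcm2}, $\varphi_{n-1}(K) = \int f_{n-1}\,dS_{n-1}(K,\cdot)$ for some $f_{n-1} \in C(\Sph)$. After averaging over $\SO(n-1)$, we may assume that
$f_{n-1}$ is zonal. Then $\varphi_{n-1}(\eta_u^{-1}K) = (S_{n-1}(K,\cdot) \ast f_{n-1})(u)$ by (\ref{convf}).

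Let $1 \leq i \leq n-2$. By Corollary~\ref{disk} (a), $\varphi_i = \psi_{i,g}$ for some $g \in C[-1,1]$. Choose $g^{(j)} \in X$ converging uniformly to
$g$, and put $f = \mathrm{U}_{n-1-i}\,g$ and $f^{(j)} = \mathrm{U}_{n-1-i}\,g^{(j)}$. By Corollary~\ref{disk} (b) and (\ref{convf}),
\[\psi_{i,g^{(j)}}(\eta_u^{-1}K) = \big(S_i(K,\cdot) \ast \breve{f}^{(j)}\big)(u), \qquad K \in \mathcal{K}^n,\ u \in \Sph.\]
As $j \rightarrow \infty$, the left hand side tends to $\varphi_i(\eta_u^{-1}K)$ for every $u$. By Lemma~\ref{transform} (a), applied to $g^{(j)} - g$, and
by (\ref{convf}), the right hand side tends to $S_i(K,\cdot) \ast \breve{f}$ in $L^1(\Sph)$. The two limits agree almost everywhere. This proves
(\ref{mainform}), with $\mu_i$ the zonal measure with density $\breve{f}$.

Area measures annihilate linear functions, so we may add multiples of $u \mapsto u \cdot e$ to the $\mu_i$ and to $f_{n-1}$ without affecting
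(\ref{mainform}). In this way we achieve $\mu_i \in \mathcal{M}_{\mathrm{o}}(\Sph)$ and $f_{n-1} \in C_{\mathrm{o}}(\Sph)$.

\vspace{0.2cm}

We turn to uniqueness, which follows from a standard argument with spherical harmonics (see \textbf{\cite{groemer}} for background). The summands in
(\ref{mainform}) have different degrees in $K$, so each is determined by $\Phi$. It therefore suffices to show that a zonal
$\mu \in \mathcal{M}_{\mathrm{o}}(\Sph)$ is zero if, for some $1 \leq i \leq n-1$, we have $S_i(K,\cdot) \ast \mu = 0$ for all $K$. Replacing $K$ by
$B + \lambda K$ and taking the coefficient of $\lambda$, we may assume that $i = 1$.

Let $P_k$ be the Legendre polynomial of dimension $n$ and degree $k$, with $P_k(1) = 1$, and put $a_k = \int \breve{P}_k\,d\mu$. The zonal spherical harmonics
of degree $k$ are the multiples of $\breve{P}_k$. Hence the $\SO(n-1)$ average of $v \mapsto \breve{P}_k(\eta_uv)$ is
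$v \mapsto \breve{P}_k(u)\breve{P}_k(v)$, and (\ref{conv}) gives
\[0 = \int_{\Sph} \breve{P}_k\,d(S_1(K,\cdot) \ast \mu) = a_k\int_{\Sph}\breve{P}_k\,dS_1(K,\cdot).\]
For small $\varepsilon > 0$, there is a convex body $K$ with $h_K = 1 + \varepsilon\breve{P}_k$. With $\Delta_{\mathbb{S}}$ denoting the spherical
Laplacian, $S_1(K,\cdot)$ has the density
\[h_K + \frac{1}{n-1}\Delta_{\mathbb{S}}h_K = 1 + \varepsilon\,\frac{(1-k)(k+n-1)}{n-1}\,\breve{P}_k.\]
For $k \neq 1$, this density is not orthogonal to $\breve{P}_k$, so $a_k = 0$. Also $a_1 = 0$, because $\mu \in \mathcal{M}_{\mathrm{o}}(\Sph)$.
Thus the zonal measure $\mu$ annihilates all polynomials in $u \cdot e$, and so $\mu = 0$. \eop

\end{document}
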